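\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\newtheorem{Propint}[Thmint]{Proposition}
\newtheorem{Corint}[Thmint]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\sd}{^{\ast\ast}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rg}{\mathrm{C}_{\mathrm r}^\ast}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\trho}{\tilde{\rho}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

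\title[Prescribed fixed point algebras]
{On prescribed fixed point algebras in simple \Cs-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~46L55, Secondary~46L05, 46L40}
\keywords{Fixed point algebras, exactness, cocycle perturbations}
\begin{document}

\begin{abstract}
We determine which \Cs-algebras occur as fixed point algebras in Kirchberg algebras.
In particular, for any second countable non-compact locally compact group $G$, every unital separable exact \Cs-algebra is the fixed point algebra of an outer action of $G$ on the Cuntz algebra $\cO_2$.
This follows from a perturbation theorem valid for all separable simple \Cs-algebras.
For an outer action of a countably infinite group on a unital one, the theorem realizes every unital \Cs-subalgebra of the fixed point algebra, up to isomorphism, as the whole fixed point algebra of a cocycle perturbation.
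We also show that a generic cocycle perturbation of such an action is ergodic, which answers a question of Matsumoto and Sogabe.
\end{abstract}
\maketitle

\section{Introduction}
When an amenable group acts on an injective von Neumann algebra, the fixed point algebra is again injective \cite{Con}.
Kirchberg \cite{Kir94} discovered that nuclear \Cs-algebras behave very differently: the quotients of commutants of unitaries in UHF-algebras already include all unital separable exact \Cs-algebras.
This leaves the problem of deciding which \Cs-algebras are themselves fixed point algebras in a given nuclear \Cs-algebra.

Two partial solutions are known to us. Let $\Lambda$ be a countably infinite group.
For each countable exact group $\Gamma$, Suzuki \cite{Suz} constructed an outer action of $\Lambda$ on the Cuntz algebra $\cO_2$ whose fixed point algebra lies between $\rg(\Gamma)$ and $L(\Gamma)$.
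He identified it with $\rg(\Gamma)$ when $\Gamma$ has the approximation property (AP).
More recently, Matsumoto and Sogabe (\cite{MS}, Theorem 1.1) showed that every \emph{nuclear} unital \Cs-subalgebra of a unital Kirchberg algebra $A$ is isomorphic to the fixed point algebra of an outer action of $\Lambda$ on $A$.
Their construction also gives a conditional expectation onto the fixed point algebra, and for this reason it cannot produce non-nuclear algebras.

Our first theorem solves the problem for all Kirchberg algebras.
It also covers flows and other non-discrete groups.
All locally compact groups in this paper are second countable.

\begin{Thmint}\label{Thm:O2}
Let $G$ be a non-compact locally compact group.
\begin{enumerate}
\item For every unital separable exact \Cs-algebra $B$, there is an outer action of $G$ on $\cO_2$ whose fixed point algebra is isomorphic to $B$.
\item Let $A$ be a Kirchberg algebra and let $B$ be a \Cs-subalgebra of $A$, containing the unit of $A$ if there is one.
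Then there is an outer action of $G$ on $A$ whose fixed point algebra is isomorphic to $B$.
\end{enumerate}
In both cases the action can be chosen so that all non-compact closed subgroups of $G$ have the same fixed point algebra.
\end{Thmint}

None of the assumptions in (1) can be removed.
Fixed point algebras in $\cO_2$ are unital, separable, and exact, and those of compact groups are nuclear (\cite{BO}, Section 4.5).
Taking $B=\rg(\Gamma)$, we see that the AP is unnecessary in Suzuki's theorem.
For instance $\rg(\SL(3, \mathbb{Z}))$ is a fixed point algebra in $\cO_2$, although $\SL(3, \mathbb{Z})$ fails the AP \cite{LS}.

Theorem \ref{Thm:O2} comes from a result which involves neither nuclearity nor pure infiniteness.
To state it, consider an action $\alpha\colon G \curvearrowright A$.
We call a bounded sequence $(a_n)_n$ in $A$
\begin{itemize}
\item \emph{central} if $\|[a_n, x]\| \to 0$ for all $x\in A$,
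\item \emph{null} if $\|a_n x\|\to 0$ for all $x\in A$,
\item \emph{$\alpha$-continuous} if $\sup_n\|\alpha_s(a_n)-a_n\|\to 0$ as $s\to e$.
\end{itemize}
We say that $\alpha$ is \emph{centrally faithful} if for every $g\in G\setminus\{e\}$ there is an $\alpha$-continuous central sequence $(a_n)_n$ such that $(\alpha_g(a_n)-a_n)_n$ is not null.
For actions of discrete groups on separable simple \Cs-algebras, \emph{this condition is equivalent to outerness} (Lemma \ref{Lem:cf}).
Put $\tA:=A$ when $A$ is unital, and let $\tA$ be the unitization of $A$ otherwise.

\begin{Thmint}\label{Thm:main}
Let $A$ be a separable simple \Cs-algebra.
Let $\alpha\colon G\curvearrowright A$ be an outer action of a countably infinite group or, more generally, a centrally faithful action of a non-compact locally compact group.
Let $B$ be a \Cs-subalgebra of $A^\alpha$, containing the unit of $A$ if there is one.
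Then there is a norm continuous path $(v_t)_{t\geq 0}$ of unitaries in $\tA$ with $v_0=1$ which has the following properties.
\begin{enumerate}
\item The limits
\[\theta(b):=\lim_{t\to\infty} v_t^\ast b v_t \quad (b\in B),\qquad w_g:=\lim_{t\to\infty} v_t^\ast\alpha_g(v_t)\quad (g\in G)\]
exist in norm, the latter uniformly on compact subsets of $G$.
\item The cocycle perturbation $\beta_g:=\Ad(w_g)\circ \alpha_g$ fixes $\theta(B)$ pointwise and satisfies
\[\lim_{g\to\infty}\|\beta_g(x)-x\|=2\dist(x, \theta(B)+\IC 1)\quad\text{for all } x\in A.\]
\end{enumerate}
In particular $A^{\beta|_H}=\theta(B)\cong B$ for every non-compact closed subgroup $H$ of $G$.
Moreover $w$ can be chosen arbitrarily close to $1$, uniformly on any given compact subset of $G$.
\end{Thmint}

The case $B=\IC$ concerns \emph{ergodic} actions, that is, actions whose fixed point algebra is $\IC$.
Marrakchi and Vaes (\cite{MV}, Theorem B) proved that a generic cocycle perturbation of an outer action of a countably infinite amenable group on a II$_1$ factor with separable predual is ergodic.
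They also showed that this fails for groups with property (T).
For outer actions of countably infinite amenable groups on unital Kirchberg algebras, Matsumoto and Sogabe (\cite{MS}, Corollary 1.6) deduced the existence of an ergodic cocycle perturbation from equivariant classification theory.
They asked whether such perturbations are dense (\cite{MS}, Remark 1.8).
The answer is affirmative, even for non-amenable groups and for general simple \Cs-algebras.

\begin{Corint}\label{Cor:erg}
Let $\alpha\colon G\curvearrowright A$ be as in Theorem \ref{Thm:main}, with $A$ unital.
Equip the set of $\alpha$-cocycles with the topology of uniform convergence on compact sets.
Then it has a dense $G_\delta$ subset all of whose elements perturb $\alpha$ to an ergodic action.
\end{Corint}

We next consider decreasing intersections.
Suzuki realized $\rg(\Gamma)$, for countable $\Gamma$ with the AP, as a decreasing intersection of copies of $\cO_2$ \cite{Suz17}, and later arranged the inclusions to be irreducible and of finite index \cite{Suz}.
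Following his idea of using a locally finite acting group, we show that exactness is the only restriction on such an intersection.

\begin{Corint}\label{Cor:int}
Let $B$ be a unital separable exact \Cs-algebra and let $d\geq 2$ be an integer.
Then $B$ is isomorphic to the intersection of a sequence
\[A_0\supset A_1\supset A_2\supset\cdots\]
of copies of $\cO_2$ in which every inclusion $A_{n+1}\subset A_n$ is unital, irreducible, and of Watatani index $d$.
Moreover, for each $m$, the isomorphism class of the tower $A_{n+m}\subset\cdots\subset A_n$ depends neither on $n$ nor on $B$.
\end{Corint}

Finally we give two variants of Theorem \ref{Thm:O2}.
The first applies to many stably finite algebras, such as UHF-algebras and the Jiang--Su algebra $\cZ$.
In the second, the cocycle conjugacy class of the action is prescribed as well.

\begin{Propint}\label{Prop}
Let $\Lambda$ be a countably infinite group.
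\begin{enumerate}
\item For $G=\Lambda$, Theorem \ref{Thm:O2} {\rm (2)} holds for every separable simple $\cZ$-stable \Cs-algebra $A$.
\item Assume that $\Lambda$ is amenable. Let $B$ be a separable exact \Cs-algebra, and let $B^+$ be obtained from $B$ by adjoining a new unit.
Then every outer action of $\Lambda$ on a unital Kirchberg algebra has a cocycle perturbation whose fixed point algebra is isomorphic to $B^+$.
\end{enumerate}
\end{Propint}

The actions in \cite{Suz} and \cite{MS} are built from crossed products and Pimsner algebras respectively.
We instead start from a given action and conjugate it repeatedly by almost invariant unitaries, as Marrakchi and Vaes do for II$_1$ factors.
The main point is to move the subalgebra together with the action, so that each unitary only has to commute approximately with a finite subset of $B$.
To find such unitaries, we use the distance formula of Arveson and Rieffel \cite{Arv}, \cite{Rie}, Voiculescu's theorem \cite{Voi}, and Day's convexity trick.
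This part is an equivariant version of the ideas behind the approximate bicommutant theorems of Hadwin \cite{Had} and Farah \cite{Far}.
It takes place in a representation of the kind studied by Kishimoto \cite{Kis87} for abelian groups.
Amenability is not needed, because every locally compact group carries compactly supported functions which are almost invariant in the supremum norm.

\subsection*{Notations}
We use the following conventions.
\begin{itemize}
\item Actions on \Cs-algebras are point-norm continuous. An action $\alpha$ is \emph{outer} if no $\alpha_g$, $g\neq e$, is implemented by a unitary multiplier. Its fixed point algebra is denoted by $A^\alpha$.
\item An \emph{$\alpha$-cocycle} is a norm continuous map $w$ from $G$ to the unitary group of $\tA$ with $w_{gh}=w_g\alpha_g(w_h)$. We write $\alpha^w_g:=\Ad(w_g)\circ\alpha_g$.
\item Integrals over $G$ refer to a left Haar measure. For $f\in L^1(G)$, put $\alpha_f:=\int_G f(t)\alpha_t\,dt$. We write $g\to\infty$ when $g$ leaves every compact set.
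\item $P(A)$ denotes the pure state space of $A$ with the weak$^\ast$ topology. It is a Baire space (\cite{Ped}, Section 4.3).
\item Tensor products of \Cs-algebras are minimal.
\end{itemize}

\section{Proofs and remarks}

We begin with a form of Day's trick (cf.\ \cite{Far}, Section 3).

\begin{Lem}\label{Lem:Day}
Let $A$ be a \Cs-algebra, let $S_1, \ldots, S_n\colon A\to A$ be bounded linear maps, and let $\epsilon>0$.
Let $y\in A\sd$ be a positive contraction with $\|S_j\sd(y)\|<\epsilon$ for all $j$.
Then $y$ is in the weak$^\ast$ closure of
\[\{k\in A: 0\leq k\leq 1,\ \|S_j(k)\|<\epsilon \text{ for all } j\}.\]
\end{Lem}
\begin{proof}
Put $\delta:=\max_j\|S_j\sd(y)\|<\epsilon$ and take $\varphi_1, \ldots, \varphi_m\in A^\ast$.
Consider the convex subset of $\IC^m\oplus A^n$ consisting of the elements
\[\bigl((\langle k-y, \varphi_i\rangle)_{i=1}^m,\ (S_j(k)-a_j)_{j=1}^n\bigr),\]
where $k, a_j\in A$, $0\leq k\leq 1$, and $\|a_j\|\leq\delta$.
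By the Kaplansky density theorem and the weak$^\ast$ continuity of $S_j\sd$, its weak closure contains $0$.
By the Hahn--Banach theorem, so does its norm closure.
\end{proof}

\begin{Lem}\label{Lem:cf}
Let $A$ be a separable simple \Cs-algebra and let $G$ be a locally compact group.
\begin{enumerate}
\item A centrally faithful action of $G$ on $A$ is outer, and its cocycle perturbations are centrally faithful.
\item If $G$ is discrete, then every outer action of $G$ on $A$ is centrally faithful.
\item If $\gamma$ is a faithful action of $G$ on a unital \Cs-algebra $D$, then the action $\id_A\otimes\bigotimes_\IN\gamma$ on $A\otimes\bigotimes_\IN D$ is centrally faithful.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $(a_n)_n$ be central and let $u$ be a unitary multiplier. For $x\in A$ we have
$(ua_nu^\ast-a_n)x=u[a_n, u^\ast x]-[a_n, x]\to 0$.
Thus inner automorphisms change central sequences only by null sequences.
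Since $\alpha$-continuous sequences are $\alpha^w$-continuous for every cocycle $w$, both statements follow.

(2) Let $\alpha$ be outer and let $g\neq e$.
Kishimoto proved that every outer automorphism of a separable simple \Cs-algebra sends some pure state to an inequivalent one (\cite{Kis81}, Theorem 2.1).
Take such a state $\varphi$ for $\alpha_g$, and let $z\in A\sd$ be its central support.
Then $\langle z, \varphi\rangle=1$ and $\langle z, \varphi\circ\alpha_g\rangle=0$.
Apply Lemma \ref{Lem:Day} to $z$ and the commutator maps with the first $n$ terms of a dense sequence in $A$.
This gives a central sequence $(a_n)_n$ with $\varphi(\alpha_g(a_n)-a_n)\to -1$.
As every state tends to $0$ along a null sequence, $(\alpha_g(a_n)-a_n)_n$ is not null.

(3) Given $g\neq e$, choose $d\in D$ with $\gamma_g(d)\neq d$.
Let $d_n$ be the copy of $d$ in the $n$-th tensor factor, and let $(e_n)_n$ be an approximate unit of $A$.
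Then the sequence $(e_n\otimes d_n)_n$ has the required properties.
\end{proof}

The next lemma shows that most pure states detect a given central sequence.

\begin{Lem}\label{Lem:Baire}
Let $(c_n)_n$ be a central sequence of self-adjoint elements in a separable simple \Cs-algebra $A$, and assume that it is not null.
Then there is $\delta>0$ such that $\limsup_n|\varphi(c_n)|\geq\delta$ for all $\varphi$ in a dense $G_\delta$ subset of $P(A)$.
\end{Lem}
\begin{proof}
Let $c$ be the class of $(c_n)_n$ in $\ell^\infty(\IN, \tA)/c_0(\IN, \tA)$.
It commutes with $A$ and $cA\neq 0$.
Choose $\delta>0$ with $(|c|-\delta)_+A\neq 0$.
The set $\{x\in A: (|c|-\delta)_+x=0\}$ is a proper closed ideal of $A$, hence is zero.
It suffices to show that, for each $m$, the open set
\[V_m:=\{\varphi\in P(A): |\varphi(c_n)|>\delta\text{ for some } n\geq m\}\]
meets every open neighborhood $V$ of every $\varphi_0\in P(A)$.

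By the excision theorem (\cite{AAP}, Proposition 2.2), for any finite set $X\subset A$ and any $\kappa>0$, there is a positive element $a\in A$ of norm one with $\|axa-\varphi_0(x)a^2\|<\kappa$ for $x\in X$.
A state $\varphi$ with $\varphi(a)>1-\eta$ then satisfies $|\varphi(x)-\varphi_0(x)|\leq\kappa+4\sqrt{\eta}\|x\|$ for $x\in X$.
We can therefore fix such an $a$ and $\eta\in(0,1)$ so that every pure state with $\varphi(a)>1-\eta$ lies in $V$.

Since $(|c|-\delta)_+(a-(1-\eta))_+\neq 0$, the joint spectrum of $c$ and $a$ contains a point $(\lambda, \mu)$ with $|\lambda|>\delta$ and $\mu>1-\eta$.
Thus $(c-\lambda)^2+(a-\mu)^2$ is not invertible.
Hence there are $n_k\to\infty$ and pure states $\varphi_k$ of $\tA$ with
\[\varphi_k\bigl((c_{n_k}-\lambda)^2+(a-\mu)^2\bigr)\to 0.\]
Then $\varphi_k(c_{n_k})\to\lambda$ and $\varphi_k(a)\to\mu$.
For large $k$, the restriction of $\varphi_k$ to $A$ is non-zero, so it is a pure state, and it belongs to $V\cap V_m$.
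\end{proof}

From now until the end of the proof of Theorem \ref{Thm:main}, we fix $\alpha\colon G\curvearrowright A$ and $B$ as in that theorem.
By Lemma \ref{Lem:cf} (2), $\alpha$ is centrally faithful in either case.
We extend $\alpha$ to $\tA$ and put $\tB:=B+\IC 1\subset\tA^\alpha$.

For a unital representation $\rho$ of $\tA$ on a separable Hilbert space $\cH$, consider the von Neumann algebra
\[M:=L^\infty(G)\mathbin{\bar{\otimes}}\IB(\cH)\subset\IB(L^2(G, \cH)),\]
whose elements we regard as functions on $G$.
Define $\trho\colon\tA\to M$ and $\tau\colon G\curvearrowright M$ by
\[\trho(x)(t):=\rho(\alpha_{t^{-1}}(x)),\qquad \tau_s(Y)(t):=Y(s^{-1}t).\]
Then $\trho\circ\alpha_s=\tau_s\circ\trho$, and $\trho(b)=1\otimes\rho(b)$ for $b\in\tB$.
We also write $\tau$ for the left translation action on scalar functions.

\begin{Lem}\label{Lem:rep}
There is a faithful irreducible representation $\rho$ of $\tA$ such that $\rho(\tA)$ contains no non-zero compact operator and $\trho(\tA)''=M$.
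\end{Lem}
\begin{proof}
Let $s, t\in G$ be distinct.
Taking real or imaginary parts, we find a self-adjoint $\alpha$-continuous central sequence $(a_n)_n$ such that $(\alpha_{ts^{-1}}(a_n)-a_n)_n$ is not null.
Apply Lemma \ref{Lem:Baire} to $c_n:=\alpha_{s^{-1}}(a_n)-\alpha_{t^{-1}}(a_n)$ to obtain $\delta>0$ and a dense $G_\delta$ set $P_{s,t}\subset P(A)$.
By $\alpha$-continuity, there is an open neighborhood of $(s, t)$ whose points $(s', t')$ satisfy
\[\limsup_n|\varphi(\alpha_{s'^{-1}}(a_n))-\varphi(\alpha_{t'^{-1}}(a_n))|\geq\delta/2\quad\text{for all }\varphi\in P_{s,t}.\]
Countably many of these neighborhoods cover the complement of the diagonal in $G\times G$.
Choose $\varphi$ in the intersection of the corresponding sets $P_{s,t}$.
Let $\rho$ be its GNS representation, extended to $\tA$.
It is faithful, as $A$ is simple and essential in $\tA$.
If $\rho(\tA)$ contained a non-zero compact operator, then so would $\rho(A)$, and $\rho(A)$ would be the algebra of all compact operators.
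This is impossible because $A$ has an outer automorphism.

Again let $s\neq t$.
By the choice of $\varphi$, there is a self-adjoint $\alpha$-continuous central sequence $(a_n)_n$ such that the functions $f_n(g):=\varphi(\alpha_{g^{-1}}(a_n))$ satisfy $f_n(s)-f_n(t)\not\to 0$.
These functions are uniformly bounded and equicontinuous.
After passing to a subsequence, they converge pointwise to a bounded continuous real function $f$ with $f(s)\neq f(t)$.
For each $g$, the weak cluster points of $(\rho(\alpha_{g^{-1}}(a_n)))_n$ commute with $\rho(A)$ and so are scalars.
Hence this sequence converges weakly to $f(g)1$.
By the dominated convergence theorem, $\trho(a_n)\to f\otimes 1$ weakly.

Countably many such functions $f$ separate the points of $G$, and thus generate its Borel $\sigma$-algebra.
Therefore $L^\infty(G)\otimes 1\subset\trho(\tA)''$, and every $Y\in\trho(\tA)'$ is decomposable.
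Since $\tA$ is separable, $Y(g)$ commutes with $\rho(\alpha_{g^{-1}}(\tA))=\rho(\tA)$ for almost every $g$.
Thus $\trho(\tA)'=L^\infty(G)\otimes 1=M'$.
\end{proof}

Fix $\rho$ as in Lemma \ref{Lem:rep}. Note that $\trho$ is isometric.
We next approximate certain elements of $M$ by elements of $\tA$ while keeping norm estimates.
The convolutions in the proof are needed only when $G$ is not discrete.

\begin{Lem}\label{Lem:approx}
Let $F\subset\tB$ be finite, let $K\subset G$ be compact, and let $\epsilon>0$.
Let $\psi\in C_c(G)$ with $0\leq\psi\leq 1$, and let $p\in\IB(\cH)$ be a projection. Assume that
\[\|\tau_s(\psi)-\psi\|_\infty<\epsilon\quad(s\in K),\qquad\|[p, \rho(b)]\|<\epsilon\quad(b\in F).\]
Let $C$ be the set of positive contractions $k\in\tA$ with
\[\|\alpha_s(k)-k\|<2\epsilon\quad(s\in K),\qquad\|[k, b]\|<\epsilon\quad(b\in F).\]
Then $\psi\otimes p$ is in the strong closure of $\trho(C)$.
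\end{Lem}
\begin{proof}
The normal extension $\tA\sd\to M$ of $\trho$ is surjective and equivariant.
Write its kernel as $(1-z)\tA\sd$ with $z$ a central projection, and identify $M$ with $z\tA\sd$.
Then each $\alpha_t\sd$ fixes $z$ and restricts to $\tau_t$ on $M$.
For $r\in L^1(G)$, let $\tau_r$ denote the normal map $\int_G r(t)\tau_t\,dt$ on $M$.
We claim that
\begin{equation}\label{eq:conv}
\|(\alpha_r)\sd(y)\|\leq\|\tau_r(y)\|\quad\text{for } y\in M,\ r\in L^1(G).
\end{equation}
Let $\varphi\in\tA^\ast$ have norm one, let $r'\in L^1(G)$ be a probability density, and put $\omega:=\varphi\circ\alpha_{r'}$.
The map $t\mapsto\omega\circ\alpha_t$ is norm continuous, since right translation is continuous on $L^1(G)$.
Hence $\varphi\circ\alpha_{r'\ast r}=\omega\circ\alpha_r$ is the Bochner integral $\int_G r(t)\,\omega\circ\alpha_t\,dt$.
As $\omega$ restricts to a normal functional on $M$ of norm at most one, we get
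\[|\langle y, \varphi\circ\alpha_{r'\ast r}\rangle|=\Bigl|\int_G r(t)\langle\tau_t(y), \omega\rangle\,dt\Bigr|=|\langle\tau_r(y), \omega\rangle|\leq\|\tau_r(y)\|.\]
Letting $r'$ run through an approximate unit of $L^1(G)$, we obtain \eqref{eq:conv}.

Now put $y:=\psi\otimes p$. Let $f\in C_c(G)$ be a probability density.
As the support of $f$ shrinks to $e$, $\tau_f(\psi)$ tends to $\psi$ uniformly.
It therefore suffices to show that $\tau_f(y)$ is in the strong closure of $\trho(C)$ whenever
$\|\tau_s(\tau_f(\psi))-\tau_f(\psi)\|_\infty<\epsilon$ for all $s\in K$.

Put $f_s(t):=f(s^{-1}t)$, so that $\alpha_s\circ\alpha_f=\alpha_{f_s}$.
Choose a finite set $K_0\subset K$ such that each $f_s$, $s\in K$, is at $L^1$-distance less than $\epsilon$ from some $f_{s_0}$, $s_0\in K_0$.
By \eqref{eq:conv}, we have $\|(\alpha_{f_s-f})\sd(y)\|<\epsilon$ for $s\in K_0$.
Also $\|[y, b]\|=\|\psi\otimes[p, \rho(b)]\|<\epsilon$ in $\tA\sd$ for $b\in F$.
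Lemma \ref{Lem:Day} gives a net $(k_i)_i$ of positive contractions in $\tA$ which converges weak$^\ast$ to $y$ and satisfies
\[\|\alpha_{f_s-f}(k_i)\|<\epsilon\quad(s\in K_0),\qquad\|[k_i, b]\|<\epsilon\quad(b\in F).\]
As $F$ is fixed pointwise by $\alpha$, we have $[\alpha_f(k_i), b]=\alpha_f([k_i, b])$ for $b\in F$.
Together with the choice of $K_0$, this shows that $\alpha_f(k_i)\in C$.
Moreover $\trho(\alpha_f(k_i))=\tau_f(\trho(k_i))\to\tau_f(y)$ weakly.
Since $C$ is convex, the weak and strong closures of $\trho(C)$ coincide.
\end{proof}

The following lemma supplies the projections $p$.
The first step of its proof is the argument of Arveson \cite{Arv} and Rieffel (\cite{Rie}, Theorem 3.2).

\begin{Lem}\label{Lem:proj}
Let $F\subset\tB$ and $X\subset\tA$ be finite, let $T\subset G$ be compact, and let $\epsilon>0$.
Then there are mutually orthogonal projections $p_1, p_2, \ldots$ in $\IB(\cH)$ such that, for all $n\in\IN$, $b\in F$, $x\in X$, and $g\in T$, we have $\|[p_n, \rho(b)]\|<\epsilon$ and
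\[\|(1-2p_n)\rho(x)(1-2p_n)-\rho(\alpha_g(x))\|>2\dist(x, \tB)-\epsilon.\]
\end{Lem}
\begin{proof}
The sets $\{\alpha_g(x): g\in T\}$ are norm compact. Hence, after halving $\epsilon$, we may assume that $T$ is finite.
We may also assume that $X\cap\tB=\emptyset$ and that $X$ and $T$ are non-empty.

Fix $x\in X$ and $g\in T$, and put $d:=\dist(x, \tB)$.
Take a functional of norm one on $\tA$ which vanishes on $\tB$ and has value $d$ at $x$.
By polar decomposition it has the form $\langle\sigma_0(\,\cdot\,)\xi, \eta\rangle$, where $\sigma_0$ is a unital representation on a separable Hilbert space and $\xi, \eta$ are unit vectors.
Let $q_0$ be the projection onto the closure of $\sigma_0(\tB)\xi$, and put $r:=1-2q_0\in\sigma_0(\tB)'$.
Then $r\xi=-\xi$ and $r\eta=\eta$. Hence $\|r\sigma_0(x)r-\sigma_0(x)\|\geq 2d$.
Define
\[\sigma_{x,g}:=\sigma_0\oplus(\sigma_0\circ\alpha_{g^{-1}}),\qquad R_{x,g}:=\begin{pmatrix}0&r\\ r&0\end{pmatrix}.\]
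Since $\alpha_g$ fixes $\tB$ pointwise, the self-adjoint unitary $R_{x,g}$ commutes with $\sigma_{x,g}(\tB)$.
The lower right entry of $R_{x,g}\sigma_{x,g}(x)R_{x,g}-\sigma_{x,g}(\alpha_g(x))$ is $r\sigma_0(x)r-\sigma_0(x)$.
Taking the direct sum over $X\times T$, we obtain a unital representation $\sigma$ on a separable Hilbert space $\cH_\sigma$ and a projection $q\in\sigma(\tB)'$ such that
\begin{equation}\label{eq:dist}
\|(1-2q)\sigma(x)(1-2q)-\sigma(\alpha_g(x))\|\geq 2\dist(x, \tB)\quad(x\in X,\ g\in T).
\end{equation}

Since $\rho$ is faithful and its image contains no non-zero compact operator, Voiculescu's theorem \cite{Voi} states that $\rho$ is approximately unitarily equivalent to $\rho\oplus\sigma\oplus\sigma\oplus\cdots$.
So there are isometries $V_n\colon\cH_\sigma\to\cH$ with mutually orthogonal ranges such that
\[\|V_n\sigma(a)-\rho(a)V_n\|<\epsilon/2\quad\text{for } a\in F\cup F^\ast\cup X\cup\bigcup_{g\in T}\alpha_g(X).\]
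Put $p_n:=V_nqV_n^\ast$. For $b\in F$, the operator
\[[p_n, \rho(b)]=V_nq\bigl(V_n^\ast\rho(b)-\sigma(b)V_n^\ast\bigr)+\bigl(V_n\sigma(b)-\rho(b)V_n\bigr)qV_n^\ast\]
has norm less than $\epsilon$.
Since $(1-2p_n)V_n=V_n(1-2q)$, the operator
\[V_n^\ast\bigl((1-2p_n)\rho(x)(1-2p_n)-\rho(\alpha_g(x))\bigr)V_n\]
is at distance less than $\epsilon$ from the one in \eqref{eq:dist}.
This proves the second estimate.
\end{proof}

Let $\cU(M)$ denote the unitary group of $M$ with the strong topology.
For $x\in\tA$, a compact set $T\subset G$, and $c\in\mathbb{R}$, put
\[\cW(x, T, c):=\{U\in\cU(M): \|\tau_g(U\trho(x)U^\ast)-U\trho(x)U^\ast\|>c\text{ for all } g\in T\}.\]
This set is open.
Indeed, $\tau$ is implemented by the regular representation, so the operator inside the norm depends strongly continuously on $(g, U)$.
Its norm is thus lower semicontinuous on $G\times\cU(M)$, and openness follows from the compactness of $T$.
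For a unitary $u\in\tA$, the condition $\trho(u)\in\cW(x, T, c)$ means that $\|\alpha_g(uxu^\ast)-uxu^\ast\|>c$ for all $g\in T$.

We can now carry out one step of the perturbation.
It is important that the set $L$ below depends only on $K$ and $\epsilon$.

\begin{Lem}\label{Lem:step}
For every compact set $K\subset G$ and every $\epsilon>0$, there is a compact set $L\subset G$ with the following property.
Let $F\subset\tB$ and $X\subset\tA$ be finite, let $T\subset G\setminus L$ be compact, and let $\cW$ be an open neighborhood of $1$ in $\cU(M)$.
Then there is a self-adjoint element $h\in\tA$ such that, with $u:=\exp(ih)$,
\begin{enumerate}
\item $\|\alpha_s(h)-h\|<\epsilon$ for $s\in K$, and $\|[h, b]\|<\epsilon$ for $b\in F$,
\item $\|\alpha_g(uxu^\ast)-uxu^\ast\|>2\dist(x, \tB)-\epsilon$ for $x\in X$ and $g\in T$,
\item $\trho(u)\in\cW$.
\end{enumerate}
\end{Lem}
\begin{proof}
We may assume that $e\in K=K^{-1}$. Take an integer $N>7/\epsilon$.
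Choose $\psi_1, \ldots, \psi_N\in C_c(G)$ with values in $[0,1]$ such that $\psi_1(e)=1$ and $\psi_{j+1}=1$ on $K\supp(\psi_j)$.
Put $\psi:=N^{-1}\sum_{j=1}^N\psi_j$. Then $\psi(e)=1$.
For $s\in K$ and $j<N$ we have $\tau_s(\psi_j)\leq\psi_{j+1}$, and so $\tau_s(\psi)\leq\psi+1/N$.
As $K$ is symmetric, it follows that $\|\tau_s(\psi)-\psi\|_\infty\leq 1/N<\epsilon/7$.
Put $L:=\supp(\psi)^{-1}$.

Given $F, X, T, \cW$, take $(p_n)_n$ from Lemma \ref{Lem:proj} with $\epsilon/7$ in place of $\epsilon$. Put
\[U_n:=\exp(i\pi\,\psi\otimes p_n)=1+(\exp(i\pi\psi)-1)\otimes p_n.\]
Since $p_n\to 0$ strongly, we can fix $n$ with $U_n\in\cW$.
For $x\in X$, the element $Y:=U_n\trho(x)U_n^\ast$ is a norm continuous function on $G$.
For $g\in T$ we have $U_n(g^{-1})=1$, whereas $U_n(e)=1-2p_n$. Hence
\begin{align*}
\|\tau_g(Y)-Y\|&\geq\|Y(g^{-1})-Y(e)\|\\
&=\|\rho(\alpha_g(x))-(1-2p_n)\rho(x)(1-2p_n)\|>2\dist(x, \tB)-\epsilon.
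\end{align*}
Thus $U_n$ belongs to the open set
\[\cW':=\cW\cap\bigcap_{x\in X}\cW(x, T, 2\dist(x, \tB)-\epsilon).\]
The map $Z\mapsto\exp(i\pi Z)$ is strongly continuous on positive contractions.
By Lemma \ref{Lem:approx}, there is a positive contraction $k\in\tA$ with $\trho(\exp(i\pi k))\in\cW'$ such that $\|\alpha_s(k)-k\|<2\epsilon/7$ for $s\in K$ and $\|[k, b]\|<\epsilon/7$ for $b\in F$.
Since $2\pi<7$, the element $h:=\pi k$ satisfies (1) to (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let a compact set $K\subset G$ and $\epsilon>0$ be given, and put $\epsilon_n:=2^{-n}\epsilon$.
Choose compact sets $K\subset K_1\subset K_2\subset\cdots$ whose interiors cover $G$.
Let $L_n$ be the set given by Lemma \ref{Lem:step} for $K_n$ and $\epsilon_n$.
Choose relatively compact open sets $O_1\subset O_2\subset\cdots$ with $K_n\cup L_n\subset O_n$, and put $T_n:=\overline{O_{n+1}}\setminus O_n$.
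Then $T_n$ is compact and disjoint from $L_n$, and
\begin{equation}\label{eq:cover}
G\setminus O_m=\bigcup_{n\geq m}T_n\quad\text{for all } m.
\end{equation}
Fix dense sequences $(x_j)_{j\geq 1}$ in $\tA$ and $(b_j)_{j\geq 1}$ in $\tB$.

Starting from $v_0:=1$, we construct self-adjoint elements $h_n\in\tA$ and unitaries $v_n:=\exp(ih_n)v_{n-1}$ by induction.
Once $v_{n-1}$ is known, put
\[d_{n,j}:=\dist(v_{n-1}x_jv_{n-1}^\ast, \tB)\quad(j\leq n),\]
and choose $b_{n,j}\in\tB$ with $\|v_{n-1}x_jv_{n-1}^\ast-b_{n,j}\|<d_{n,j}+\epsilon_n$.
Put
\[F_n:=\{b_1, \ldots, b_n\}\cup\{b_{m,j}: j\leq m\leq n\}.\]
We require the following conditions.
\begin{enumerate}
\item[(a$_n$)] $\|\alpha_s(h_n)-h_n\|<\epsilon_n$ for $s\in K_n$, and $\|[h_n, b]\|<\epsilon_n$ for $b\in F_n$.
\item[(b$_n$)] $\|\alpha_g(v_nx_jv_n^\ast)-v_nx_jv_n^\ast\|>2d_{m,j}-\epsilon_m$ for $j\leq m\leq n$ and $g\in T_m$.
\end{enumerate}
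Suppose that $h_1, \ldots, h_{n-1}$ have been chosen. By (b$_{n-1}$), the open set
\[\cW_n:=\bigcap_{j\leq m\leq n-1}\cW(v_{n-1}x_jv_{n-1}^\ast, T_m, 2d_{m,j}-\epsilon_m)\]
contains $1$. (For $n=1$, this set is $\cU(M)$.)
Apply Lemma \ref{Lem:step} to $F_n$, $\{v_{n-1}x_jv_{n-1}^\ast: j\leq n\}$, $T_n$, and $\cW_n$, and let $h_n$ be the resulting element.
Condition (1) of the lemma is (a$_n$).
Condition (2) gives (b$_n$) for $m=n$, and condition (3) gives it for $m<n$.
This completes the induction.

For $t\in[n-1, n]$, put $v_t:=\exp(i(t-n+1)h_n)v_{n-1}$.
Recall that self-adjoint elements $h, h'$ satisfy $\|\exp(ih)-\exp(ih')\|\leq\|h-h'\|$ and $\|[\exp(ih), b]\|\leq\|[h, b]\|$.
Hence (a$_n$) yields, for $t\in[n-1, n]$,
\begin{align*}
\|v_t^\ast\alpha_s(v_t)-v_{n-1}^\ast\alpha_s(v_{n-1})\|&<\epsilon_n\quad(s\in K_n),\\
\|v_t^\ast bv_t-v_{n-1}^\ast bv_{n-1}\|&<\epsilon_n\quad(b\in F_n).
\end{align*}
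The sets $F_n$ increase and have dense union in $\tB$. Therefore the limits in (1) exist.
They define an $\alpha$-cocycle $w$ with $\|w_s-1\|\leq\epsilon$ for $s\in K$, and a unital embedding $\theta\colon\tB\to\tA$ with $\theta(B)\subset A$.
For $\beta:=\alpha^w$, we have
\begin{equation}\label{eq:beta}
\|\beta_g(x)-x\|=\lim_{n\to\infty}\|\alpha_g(v_nxv_n^\ast)-v_nxv_n^\ast\|\quad(x\in\tA,\ g\in G).
\end{equation}
Since $v_n\theta(b)v_n^\ast\to b$ for $b\in\tB$, this shows that $\beta$ fixes $\theta(\tB)$ pointwise.
In particular $\|\beta_g(x)-x\|\leq 2\dist(x, \theta(\tB))$ for all $x$ and $g$.

For the opposite estimate, let $j\leq m$.
As $b_{m,j}\in F_n$ for all $n\geq m$, we have
$\|\theta(b_{m,j})-v_{m-1}^\ast b_{m,j}v_{m-1}\|\leq 2\epsilon_m$.
Hence $\dist(x_j, \theta(\tB))\leq d_{m,j}+3\epsilon_m$.
Combining this with \eqref{eq:beta} and the conditions (b$_n$), $n\geq m$, we obtain
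\[\|\beta_g(x_j)-x_j\|\geq 2\dist(x_j, \theta(\tB))-7\epsilon_m\quad\text{for } g\in T_m.\]
In view of \eqref{eq:cover}, the formula in (2) holds for each $x_j$.
The functions $x\mapsto\|\beta_g(x)-x\|$ and $x\mapsto 2\dist(x, \theta(\tB))$ are all $2$-Lipschitz, so it holds for every $x\in\tA$.

Finally, let $x\in A$ be fixed by a non-compact closed subgroup of $G$ under $\beta$.
Then the limit in (2) is zero. Hence $x\in A\cap(\theta(B)+\IC 1)=\theta(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:O2}]
Every unital separable exact \Cs-algebra embeds unitally into $\cO_2$ (\cite{KP}, Theorem 2.8). So it suffices to prove (2).
The space $L^2(G)$ is separable and infinite dimensional.
We can thus regard $\cO_\infty$ as the universal unital \Cs-algebra generated by the range of a linear map $S$ on $L^2(G)$ with $S(\eta)^\ast S(\xi)=\langle\xi, \eta\rangle 1$.
The left regular representation $\lambda$ defines a faithful action $\gamma\colon G\curvearrowright\cO_\infty$ by $\gamma_g(S(\xi)):=S(\lambda_g\xi)$.
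By Lemma \ref{Lem:cf} (3), the action $\id_A\otimes\bigotimes_\IN\gamma$ on $A\otimes\bigotimes_\IN\cO_\infty$ is centrally faithful.
It fixes $B\otimes 1$ pointwise, and the underlying algebra is isomorphic to $A$ (\cite{KP}, Theorem 3.15; \cite{Ror}, Theorem 7.2.6).
Theorem \ref{Thm:main} gives a cocycle perturbation with the required fixed point algebras.
It is outer by Lemma \ref{Lem:cf} (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:erg}]
Let $(x_j)_j$ be a dense sequence in $A$. Consider the following $G_\delta$ set of $\alpha$-cocycles:
\[\mathcal{G}:=\bigcap_{j, k\geq 1}\ \bigcup_{g\in G}\{u: \|\alpha^u_g(x_j)-x_j\|>2\dist(x_j, \IC 1)-1/k\}.\]
If $u\in\mathcal{G}$, then $\sup_g\|\alpha^u_g(x)-x\|\geq 2\dist(x, \IC 1)$ for all $x\in A$, so $\alpha^u$ is ergodic.
Now let $u$ be any $\alpha$-cocycle.
By Lemma \ref{Lem:cf}, we can apply Theorem \ref{Thm:main} to $\alpha^u$ and $B=\IC 1$.
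This gives an $\alpha^u$-cocycle $w$, as close to $1$ as we wish, such that the $\alpha$-cocycle $(w_gu_g)_g$ belongs to $\mathcal{G}$.
Thus $\mathcal{G}$ is dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:int}]
We use two known facts.
First, $\cO_2\otimes D\cong\cO_2$ for every unital separable simple nuclear $D$ (\cite{KP}, Theorem 3.8).
Second, for an outer action of a finite group $Q$ on a unital simple \Cs-algebra, the fixed point algebra is simple \cite{Kis81}, and its inclusion is irreducible and of Watatani index $|Q|$ (\cite{Izu}, Corollary 3.12 and Remark 3.14).

Put $Q:=\mathbb{Z}/d\mathbb{Z}$.
By taking the infinite tensor power of a faithful action, we obtain a centrally faithful action $\gamma\colon Q\curvearrowright\cO_2$.
The algebra $D:=\cO_2^\gamma$ is unital, separable, simple, and nuclear.
Put $\Lambda:=\bigoplus_{k\geq 1} Q$ and $\Lambda_n:=\bigoplus_{k=1}^n Q$.
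Let $\alpha$ be the action of $\Lambda$ on
\[A:=\cO_2\otimes\bigotimes_{k\geq 1}\cO_2\cong\cO_2\]
which is trivial on the leftmost factor, and for which the $k$-th copy of $Q$ acts by $\gamma$ on the factor indexed by $k$.
Central sequences of a tensor factor are central in $A$, so $\alpha$ is centrally faithful.
The fixed point algebra of $\Lambda_n$ is
\[C_n:=(\cO_2\otimes D^{\otimes n})\otimes\bigotimes_{k>n}\cO_2.\]
An isomorphism $\cO_2\otimes D^{\otimes n}\cong\cO_2$ and a shift of the remaining factors carry $C_{n+j}$ onto $C_j$ for all $j\geq 0$.
The inclusion $C_1\subset C_0=A$ is irreducible and of index $d$.
Hence the sequence $(C_n)_n$, which does not depend on $B$, has all the stated properties except the one on its intersection.

Embed $B$ unitally into the leftmost factor, and take $v_t$, $\theta$, $w$, $\beta$ from Theorem \ref{Thm:main}.
Put $A_n:=A^{\beta|_{\Lambda_n}}$. Then $\bigcap_n A_n=\theta(B)\cong B$.
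It remains to show that, for each $n$, some automorphism of $A$ carries $C_j$ onto $A_j$ for all $j\leq n$.
For large $t$, the $\alpha$-cocycle $w'_g:=v_tw_g\alpha_g(v_t^\ast)$ satisfies $\|w'_g-1\|<1$ for all $g\in\Lambda_n$.
Then $c:=|\Lambda_n|^{-1}\sum_{h\in\Lambda_n}w'_h$ is invertible, and $w'_g\alpha_g(c)=c$ for $g\in\Lambda_n$.
In particular $|c|$ is fixed by $\alpha|_{\Lambda_n}$.
Hence the unitary $u:=v_t^\ast c|c|^{-1}$ satisfies $w_g=u\alpha_g(u^\ast)$ for $g\in\Lambda_n$.
This gives $A_j=uC_ju^\ast$ for all $j\leq n$.
\end{proof}

\begin{Rem}
Fima, Oppelmayer, and Tao \cite{FOT} showed that every unital separable exact \Cs-algebra is a limit of nuclear subalgebras of some larger \Cs-algebra in the Wijsman topology, that is, in the sense of pointwise convergence of distance functions.
The sequence $(A_n)_n$ above gives a decreasing such approximation inside $\cO_2$.
Indeed, for $x\in A$,
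\[\max_{g\in\Lambda_n}\|\beta_g(x)-x\|\leq 2\dist(x, A_n)\leq 2\dist(x, \theta(B)),\]
and the left side tends to the right side by Theorem \ref{Thm:main}.
\end{Rem}

\begin{proof}[Proof of Proposition \ref{Prop}]
(1) We have $\bigotimes_\IN\cZ\cong\cZ$ \cite{JS}.
The tensor shift on $\bigotimes_\Lambda\cZ$ is therefore a faithful action of $\Lambda$ on $\cZ$.
We now repeat the proof of Theorem \ref{Thm:O2} with this action in place of the action $\gamma$ on $\cO_\infty$.

(2) Let $\alpha\colon\Lambda\curvearrowright A$ be the given action.
By Szab\'o's theorem (\cite{Sz18}, Theorem 3.4), every action of a countable amenable group on a Kirchberg algebra is cocycle conjugate to its tensor product with the trivial action on $\cO_\infty$.
Hence there is a cocycle $u$ such that $A^{\alpha^u}$ contains $\cO_\infty$ unitally.
The algebra $B$ embeds into $\cO_2$, which embeds into a proper corner of $\cO_\infty$.
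Thus $B^+$ embeds unitally into $A^{\alpha^u}$.
Now apply Theorem \ref{Thm:main} to $\alpha^u$ and this copy of $B^+$.
\end{proof}

\begin{Rem}
Every locally compact group $G$ acts faithfully on the CAR algebra of $L^2(G)$ by Bogoliubov automorphisms.
Hence Theorem \ref{Thm:O2} (2) holds, with the same proof and for every non-compact $G$, for all separable simple \Cs-algebras which tensorially absorb the UHF-algebra $M_{2^\infty}$.
For instance, every unital \Cs-subalgebra of $M_{2^\infty}$ is isomorphic to the fixed point algebra of a flow on $M_{2^\infty}$.
\end{Rem}

\begin{Rem}
For a non-trivial torsion-free discrete group acting on a unital separable simple \Cs-algebra $A\neq\IC$, outerness is necessary in Theorem \ref{Thm:main}.
Indeed, suppose that $\alpha_g$ is inner for some $g\neq e$, and let $\beta$ be a cocycle perturbation of $\alpha$.
Then $\beta_g=\Ad(u)$ for some unitary $u\in A$.
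The fixed point algebra of the infinite subgroup generated by $g$ is $\{u\}'\cap A$, which is never $\IC$.
\end{Rem}

\begin{Rem}
In Theorem \ref{Thm:main}, one cannot always take $\theta$ to be the inclusion map.
Let $\mathbb{Z}$ act on $A:=\cO_2\otimes\cO_2$ by an irrational gauge rotation of the first factor.
Let $D\subset\cO_2$ be the gauge invariant UHF-subalgebra, which has trivial relative commutant.
Put $B:=D\otimes D$.
If $\alpha^w$ fixes $B$ pointwise, then each $w_g$ lies in $B'\cap A=\IC$.
So $A^{\alpha^w}=A^\alpha=D\otimes\cO_2\neq B$.
\end{Rem}

\end{document}
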